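\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nG}{\nabla^G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Mild solutions of semilinear elliptic equations in Hilbert spaces:\\ the exact discount range and the optimal gradient growth}
\author{Claude}
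\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\lambda v-\cA v=F_0(x,v,\nG v)$ in a Hilbert space. The operator $G$ may be unbounded, and the transition semigroup of $\cA$ is only required to satisfy a $G$-gradient estimate with an integrable rate. Federico and Gozzi solved this equation for Lipschitz $F_0$ and large $\lambda$. We find the exact range of $\lambda$, with no convexity or structure condition. For bounded data and $F_0$ nonincreasing in $v$ the range is $\lambda>0$. For data of polynomial growth its endpoint is a principal eigenvalue, which we compute for Ornstein--Uhlenbeck semigroups and for invertible diffusions. For bounded data we also replace Lipschitz continuity by uniform continuity on bounded sets and a bound $|F_0|\le h(|\nG v|)$. If the smoothing rate is $t^{-\theta}$, the equation is well posed for every $\lambda>0$ provided that $\int^\infty (s/h(s))^{\theta/(1-\theta)}ds=\infty$. For each $\theta\in[1/2,1)$ this condition is necessary in the class of semigroups with that rate, and the critical power $1/\theta$ is optimal already for the stochastic heat equation.
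\end{abstract}

\tableofcontents

\section{Introduction}

Discounted control problems and games for stochastic PDEs lead to equations of the form
\begin{equation}\label{eq:main}
\lambda v(x)-\cA v(x)=F_0(x,v(x),\nG v(x)),\qquad x\in H.
\end{equation}
Here $H$ is a Hilbert space and $\cA$ generates the transition semigroup $(P_t)$ of the uncontrolled state. The symbol $\nG v$ stands for the gradient along the range of the control operator $G$, which is unbounded when the control acts on the boundary.

Federico and Gozzi \cite[Th.\,3.8 and 3.10]{FG} proved that \eqref{eq:main} has a unique mild solution when $F_0$ is Lipschitz, $\lambda$ is large enough, and
\begin{equation}\label{eq:smooth}
\|\nG P_t\phi\|_m\le\gamma(t)\|\phi\|_m,\qquad \int_0^1\gamma(t)\,dt<\infty,
\end{equation}
where $\|\cdot\|_m$ is the supremum norm with a polynomial weight of order $m$. In applications $\lambda$ is prescribed by the model, and unbounded controls produce superlinear Hamiltonians. To our knowledge, the results that reach small $\lambda$ all use more than \eqref{eq:smooth}. They follow two approaches.
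\begin{itemize}
\item Monotone operator methods give every $\lambda>0$ for Ornstein--Uhlenbeck and reaction-diffusion semigroups; see \cite{GR,Ce} and \cite[Sec.\,4.6.2]{FGS}. The work closest to ours is that of Bolli and Fuchs \cite{BF}, which extends \cite{BG}. It reaches every $\lambda>0$ with an unbounded control operator, for Ornstein--Uhlenbeck semigroups with a partial smoothing property, bounded costs, and a Lipschitz concave Hamiltonian.
\item Backward SDEs give every $\lambda>0$ for Lipschitz \cite{HT} and for quadratic \cite{BC} Hamiltonians. They need the structure condition, that is, the control must act through the noise.
\end{itemize}

We show that, for a transition semigroup, \eqref{eq:smooth} alone is enough, and we determine how far the conclusion extends. Suppose that $y\mapsto F_0(x,y,z)-\mu y$ is nonincreasing; in control problems and games $\mu=0$.
\begin{itemize}
\item \emph{Bounded data} (Theorem \ref{th:bounded}). There is a unique mild solution for every $\lambda>\mu$ if $F_0$ is uniformly continuous in $(y,z)$ on bounded sets and its growth $h(|z|)$ satisfies an integral condition determined by $\gamma$. For $\gamma(t)\sim t^{-\theta}$ the condition is
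\begin{equation}\label{eq:Ntheta}
\int_0^\infty\Big(\frac{s}{h(s)}\Big)^{\frac{\theta}{1-\theta}}ds=\infty .
\end{equation}
It allows the critical power $s^{1/\theta}$, and even $s^{1/\theta}(\log s)^{(1-\theta)/\theta}$. For $\theta=1/2$ it is Nagumo's condition \cite{Na} for ordinary differential equations.
\item \emph{Data of polynomial growth} (Theorem \ref{th:poly}). For Hamiltonians that are Lipschitz, with constant $L$ in $z$, the exact range is $\lambda>\mu+\lambda_*(L)$, where $\lambda_*(L)$ is a principal eigenvalue. For both families of semigroups studied in \cite{FG}, it does not depend on $L$ (Proposition \ref{pr:examples}).
\item \emph{Optimality of the growth} (Theorems \ref{th:sharp} and \ref{th:sharpOU}). For each $\theta\in[1/2,1)$ there is a semigroup with rate $t^{-\theta}$ for which \eqref{eq:Ntheta} is necessary. For the stochastic heat equation, existence can fail at every power above $1/\theta$.
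\end{itemize}
Necessity of the integral condition is proved for power rates only. The abstract theorem of \cite{FG} does not formally require $P_t$ to be given by probability kernels. We do require this, and it holds for all the semigroups considered there.

The proofs rest on two tools. The first is a maximum principle, obtained by dominating the gradient term with a jump operator. The second is an a priori gradient bound. We let a solution of a forced linear equation chase the given function, so that its gradient is controlled by \eqref{eq:smooth}, and the maximum principle shows that it catches up in finite time.

Section \ref{sec:pre} fixes the setting, and Section \ref{sec:mild} contains the main theorems. Section \ref{sec:ex} computes $\lambda_*$ and gives the counterexamples. Section \ref{sec:control} applies the results to boundary control.

\section{Preliminaries}\label{sec:pre}

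\subsection{Spaces and notation}

Let $H,K$ be real separable Hilbert spaces and let $m\ge0$. Put $V(x)=(1\vee|x|)^m$ and $\|\phi\|_m=\sup_H|\phi|/V$, for real or $K$-valued $\phi$. The Borel functions $H\to\R$ of finite norm form the space $B_m$, and the continuous ones form $C_m$. Integrals of functions on $H$ are taken pointwise. We write $\chi(r)=(-1)\vee(r\wedge1)$. Constants $C$ may change from line to line.

\subsection{$G$-derivative and difference quotients}

The following standing hypothesis of \cite{FG} is in force throughout. It holds whenever $G$ is a constant closed densely defined operator.

\begin{Assumption}\label{as:G}
Each $G(x)$, $x\in H$, is a closed densely defined operator from $K$ to $H$. Its domain $\mathcal D_G$ and its range $\mathcal R_G$ do not depend on $x$. For $y\in\mathcal R_G$, the preimage of least norm $G(x)^{-1}y$ is continuous in $x$.
\end{Assumption}

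A function $\phi$ has $G$-Gateaux gradient $\nG\phi(x)\in K$ at $x$ if $\frac{d}{dr}\phi(x+rG(x)k)|_{r=0}=\langle\nG\phi(x),k\rangle$ for all $k\in\mathcal D_G$. In that case $\nG\phi(x)\perp\ker G(x)$. If the gradient exists everywhere, then
\begin{equation}\label{eq:line}
\tfrac{d}{dr}\phi(x+ry)=\langle\nG\phi(x+ry),G(x+ry)^{-1}y\rangle,\qquad y\in\mathcal R_G .
\end{equation}
Let $\cY^w$ be the space of $\phi\in C_m$ with a weakly continuous $G$-gradient and $\|\phi\|_{\cY}:=\|\phi\|_m+\|\nG\phi\|_m<\infty$. This is the space $\mathcal G^{1,G}_m(H)$ of \cite{FG}. Let $\cY^s$ be the closed subspace on which $\nG\phi$ is norm continuous. To treat all cases together, we fix
\[
\cX\in\{C_m,B_m\},\qquad \cY\in\{\cY^w,\cY^s\}.
\]
We use two facts from \cite[Prop.\,2.9 and 2.11]{FG}. First, $\cY$ is complete. Second, if $g(t,x)$ is Borel, $g(t)\in\cY$, and $\|g(t)\|_\cY$ has an integrable majorant, then $\int g(t)dt\in\cY$ and $\nG$ commutes with the integral. These are stated there for $\cY^w$. Norm continuity of the gradient is preserved by uniform limits and by dominated convergence.

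\begin{Lemma}\label{lm:diff}
There is a sequence of operators
\[
\Delta_i\phi(x)=c_i\mathbf 1_{D_i}(x)\big(\phi(x+x_i)-\phi(x)\big),\qquad c_i>0,\quad x_i\in H,\quad D_i\text{ closed},
\]
one of which is zero, such that for all $\phi\in\cY$
\begin{equation}\label{eq:diff}
\|\Delta_i\phi\|_m\le\|\nG\phi\|_m,\qquad |\nG\phi(x)|\le\sup_i\Delta_i\phi(x).
\end{equation}
Moreover, if $u(t,x)$ is Borel and $u(t)\in\cY$ for all $t$, then $\nG u$ is Borel in $(t,x)$.
\end{Lemma}

\begin{proof}
The operator $G(x)^{-1}$ is closed, and its range $\mathcal D_G\cap(\ker G(x))^\perp$ is dense in $(\ker G(x))^\perp$. Its graph norm makes $\mathcal R_G$ a separable Banach space. By the closed graph theorem, the graph norms for different $x$ are equivalent. Take a sequence $(y_n)$ that is dense for these norms and contains $0$, and put $k_n(x)=G(x)^{-1}y_n$. For every $x$, the vectors $k_n(x)$ are dense in $(\ker G(x))^\perp$.

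For $j\ge1$ let $D_{n,j}$ be the closed set of $x$ such that $V(x+ry_n)|k_n(x+ry_n)|\le V(x)$ for all $r\in[0,1/j]$. Let $(\Delta_i)$ enumerate the operators
\[
\Delta_{n,j}\phi(x)=j\mathbf 1_{D_{n,j}}(x)\big(\phi(x+y_n/j)-\phi(x)\big).
\]
The first inequality in \eqref{eq:diff} follows from \eqref{eq:line}. If $|k_n(x)|<1$, then $x\in D_{n,j}$ for large $j$, so $\Delta_{n,j}\phi(x)\to\langle\nG\phi(x),k_n(x)\rangle$. Taking the supremum over such $n$ gives the second inequality.

Finally, $\langle\nG u,k_n\rangle$ is Borel, being a limit of difference quotients. The Gram--Schmidt procedure applied to $(k_n(x))$ has Borel coefficients. Expanding $\nG u(t,x)$ in the resulting system proves the last claim.
\end{proof}

\subsection{Transition semigroups and sources}

The next hypothesis is also in force throughout. For transition semigroups it follows from either of \cite[Ass.\,3.5 and 3.6]{FG}. The choice $\cX=B_m$ is the strong Feller case.

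\begin{Assumption}\label{as:P}
\begin{enumerate}[(i)]
\item $P_t\phi(x)=\int\phi\,dp_t(x,\cdot)$ for probability kernels $p_t(x,\cdot)$ that are Borel in $(t,x)$. Moreover $P_0=I$, $P_{t+s}=P_tP_s$, and $\sup_{t\le1}\|P_tV\|_m<\infty$.
\item For $t>0$ and $\phi\in\cX$ we have $P_t\phi\in\cY$ and $\|\nG P_t\phi\|_m\le\gamma(t)\|\phi\|_m$, where $\gamma:(0,\infty)\to[1,\infty)$ and $\Gamma(t):=\int_0^t\gamma(s)ds<\infty$.
\end{enumerate}
\end{Assumption}

The total variation of a finite signed Borel measure can be computed by testing with bounded continuous functions. Applying this to $\psi\mapsto\Delta_iP_t[V\psi](x)$ and using \eqref{eq:diff}, we get
\begin{equation}\label{eq:borel}
\|\Delta_iP_t\phi\|_m\le\gamma(t)\|\phi\|_m\qquad\text{for all }\phi\in B_m,
\end{equation}
even when $\cX=C_m$.

The norm of $P_t$ on $B_m$ is $\|P_tV\|_m\ge1$. Put
\[
\omega_m=\lim_{t\to\infty}t^{-1}\log\|P_tV\|_m\ge0,\qquad R_\alpha\phi=\int_0^\infty e^{-\alpha t}P_t\phi\,dt .
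\]
For $t\ge1$ we have $\|\nG P_t\phi\|_m\le\gamma(1)\|P_{t-1}\phi\|_m$. Hence $R_\alpha:\cX\to\cY$ is bounded for $\alpha>\omega_m$, and its norm tends to $0$ as $\alpha\to\infty$.

Let $\cB_T$ be the Banach space of Borel functions $f$ on $[0,T]\times H$ with $\sup_t\|f(t)\|_m<\infty$. Let $\cX_T$ and $\cY_T$ consist of those $f\in\cB_T$ that are bounded maps from $[0,T]$ into $\cX$ and $\cY$, respectively. Set
\[
Jf(t)=\int_0^tP_{t-s}f(s)\,ds .
\]
For $u,f\in\cB_T$ we call $f$ a \emph{source} of $u$, and write $(\partial_t-\cA)u=f$, if $u(t)=P_tu(0)+Jf(t)$ on $[0,T]$. For $v,g\in B_m$ we write $(\alpha-\cA)v=g$ if $v$, seen as constant in time, has source $g-\alpha v$ on every $[0,T]$. An inequality for $(\partial_t-\cA)u$ or $(\alpha-\cA)v$ means that some such $f$ or $g$ satisfies it pointwise. We will use the following rules.

\begin{enumerate}[(S1)]
\item By Fubini's theorem, $P_{t-s}u(s)=P_tu(0)+\int_0^sP_{t-r}f(r)dr$. Hence time translates of $u$ have the translated sources. By the product rule in $s$, if $\rho(t)$ is Lipschitz then $\rho u$ has source $\rho f+\rho'u$. In particular $\rho$ has source $\rho'$. If $u(0)=0$, we may extend $u$ and $f$ by zero to negative times.

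\item $J$ maps $\cX_T$ into $\cY_T$. If $u\in\cY_T$ has source $f\in\cX_T$, then
\begin{equation}\label{eq:interp}
\|\nG u(t)\|_m\le\gamma(r)\|u(t-r)\|_m+\Gamma(r)\sup_{t-r\le s\le t}\|f(s)\|_m
\end{equation}
for $0<r\le t$, and for all $r>0$ if $u(0)=0$.

\item In the equivalent norm $\sup_te^{-\beta t}\|f(t)\|_m$, the operators $J$ and $\Delta_iJ$ on $\cB_T$, and $\nG J$ on $\cX_T$, have norm at most $C_T\int_0^Te^{-\beta t}\gamma(t)dt$. This bound does not depend on $i$, by \eqref{eq:borel}, and tends to $0$ as $\beta\to\infty$.

\item By (S1), $(\alpha-\cA)v=g$ is equivalent to
\begin{equation}\label{eq:dyn}
v=e^{-\alpha t}P_tv+\int_0^te^{-\alpha s}P_sg\,ds\qquad\text{for all }t\ge 0.
\end{equation}
If $R_\alpha V$ is finite everywhere, it is also equivalent to $v=R_\alpha g$. For one direction, let $t\to\infty$ along a sequence with $e^{-\alpha t}P_tV(x)\to0$. The other is Fubini's theorem.
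\end{enumerate}

\section{Mild solutions of semilinear elliptic equations}\label{sec:mild}

Let $F_0:H\times\R\times K\to\R$ be Borel, and write $F[v]=F_0(\cdot,v,\nG v)$.

\begin{Definition}
A \emph{mild solution} of \eqref{eq:main} is a function $v\in\cY$ such that $F[v]\in B_m$ and $(\lambda-\cA)v=F[v]$.
\end{Definition}

For $\lambda>\omega_m$ this says that $v=R_\lambda F[v]$, which is the definition in \cite{FG}. All discounts in our existence results satisfy $\lambda>\omega_m$ when the constant $\mu$ below is nonnegative.

\begin{Assumption}\label{as:F}
\begin{enumerate}[(i)]
\item $F[v]\in\cX$ for every $v\in\cY$.
\item There is $\mu\in\R$ such that $y\mapsto F_0(x,y,z)-\mu y$ is nonincreasing for all $x,z$.
\end{enumerate}
\end{Assumption}

This will be combined with one of the next two hypotheses.

\begin{Assumption}\label{as:UC}
We have $m=0$. On each set $\{x\in H,\ |y|\le R,\ |z|\le R\}$, the function $F_0$ is bounded, and it is uniformly continuous in $(y,z)$ uniformly with respect to $x$.
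\end{Assumption}

\begin{Assumption}\label{as:Lip}
We have $F_0(\cdot,0,0)\in B_m$, and there are $L,L'\ge0$ such that
\[
|F_0(x,y_1,z_1)-F_0(x,y_2,z_2)|\le L'|y_1-y_2|+L|z_1-z_2|.
\]
\end{Assumption}

Under either of them, $F:\cY\to B_m$ is bounded and uniformly continuous on bounded sets. Assumption \ref{as:F}(i) then holds in the three situations of \cite{FG}: if $\cX=B_m$; if $\cY=\cY^s$ and $F_0$ is continuous; and if $F_0$ is sequentially continuous with $K$ carrying its weak topology.

When $m=0$ the operators $P_t$ are contractions, so $\gamma(t)$ can be replaced by $\inf_{s\le t}\gamma(s)$. In this case we always take $\gamma$ nonincreasing. Then $\Gamma$ is a concave bijection of $[0,\infty)$, and
\[
\Psi(r):=\Gamma^{-1}(r)/r\in(0,1]
\]
is nondecreasing. We measure the growth of $F_0$ by
\[
h_M(s)=1+\sup\{|F_0(x,y,z)|:\ x\in H,\ |y|\le M,\ |z|\le s\}.
\]

\begin{Theorem}\label{th:bounded}
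Let Assumptions \ref{as:F} and \ref{as:UC} hold.
\begin{enumerate}[(i)]
\item For every $\lambda>\mu$, equation \eqref{eq:main} has at most one mild solution.
\item It has one for every $\lambda>\mu$, provided that
\begin{equation}\label{eq:N}
\int_0^\infty\Psi\Big(\frac{s}{c\,h_M(s)}\Big)ds=\infty\qquad\text{for all }c,M>0.
\end{equation}
\item Without \eqref{eq:N}, it has one for all sufficiently large $\lambda$.
\end{enumerate}
\end{Theorem}

Condition \eqref{eq:N} holds for every $\gamma$ if $F_0$ grows at most linearly in $z$. Suppose now that $\gamma(t)=C(1\vee t^{-\theta})$ with $0<\theta<1$. Then $\Psi(r)$ is comparable to $1\wedge r^{\theta/(1-\theta)}$, and \eqref{eq:N} says that every $h_M$ satisfies \eqref{eq:Ntheta}. The truncation at $1$ does not matter: if $s/h(s)\ge1$ for arbitrarily large $s$, the ratio is at least $1/2$ on each of the intervals $[s/2,s]$, and both integrals diverge.

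For general $m$ we define, in the manner of \cite{BNV},
\begin{equation}\label{eq:lstar}
\lambda_*(L)=\inf\big\{\ell\in\R:\ \exists\,\Phi\in\cY,\ \Phi\ge0,\ (\ell-\cA)\Phi\ge V+L|\nG\Phi|\big\}.
\end{equation}

\begin{Theorem}\label{th:poly}
For all $m,L\ge0$ we have $\omega_m\le\lambda_*(L)<\infty$, and the following hold.
\begin{enumerate}[(i)]
\item Under Assumptions \ref{as:F} and \ref{as:Lip}, equation \eqref{eq:main} has a unique mild solution for every $\lambda>\mu+\lambda_*(L)$.
\item Let $\lambda\le\mu+\lambda_*(L)$. The continuous Hamiltonian $F_0=V(x)+(\lambda-\lambda_*(L))y+L|z|$ satisfies Assumptions \ref{as:F}(ii) and \ref{as:Lip}, and for it \eqref{eq:main} has no mild solution.
\item If $|\nG P_tV(x)|/V(x)\to0$ as $|x|\to\infty$ for each $t>0$, then $\lambda_*(L)=\omega_m$. In particular $\lambda_*(L)=0$ when $m=0$.
\end{enumerate}
\end{Theorem}

\subsection{A maximum principle}

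\begin{Proposition}\label{pr:max}
Let $w\in\cY_T$ satisfy $w(0)\le0$ and $(\partial_t-\cA)w\le L(|w|+|\nG w|)$ for some $L\ge0$. Then $w\le0$.
\end{Proposition}

The proof uses a Miyadera--Voigt perturbation series on Borel functions, as Kunze \cite{Ku} and K\"uhn and Kunze \cite{KK} do for strong Feller semigroups. Positivity comes here from choosing a perturbation of jump type.

\begin{proof}
{\bf 1.} \emph{A linear equation for $w$.} Let $f$ be the source in the hypothesis and put $w^0(t)=P_tw(0)$. By Lemma \ref{lm:diff} there is a least index $i=i(t,x)$ with $2\Delta_i[w(t)](x)\ge|\nG w(t,x)|$, and it is a Borel function of $(t,x)$. For Borel $u$ define
\[
Bu(t,x)=2L\,\Delta_{i(t,x)}[u(t)](x)+L\operatorname{sgn}(w(t,x))\,u(t,x).
\]
By \eqref{eq:diff}, $Bw\in\cB_T$, and by construction $g:=f-Bw\le0$. By (S3), $BJ$ has norm at most $1/2$ on $\cB_T$ for a suitable $\beta$. Thus $Bw^0=Bw-BJf\in\cB_T$, and the identity $f=g+Bw^0+BJf$ gives
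\[
f=\sum_{k\ge0}(BJ)^k(g+Bw^0).
\]

{\bf 2.} \emph{Truncation of the jump rates.} Put $B_n=\mathbf 1_{\{i(t,x)\le n\}}B$ and
\[
f_n=\sum_{k\ge0}(B_nJ)^k(g+B_nw^0),\qquad w_n=w^0+Jf_n .
\]
Suppose that $u_n\to u$ pointwise and that $(u_n)$ is bounded in $\cB_T$. Then $Ju_n\to Ju$ pointwise by dominated convergence. Since $B$ involves only two values of its argument at each point, also $B_nJu_n\to BJu$ pointwise. By induction, each term of the series for $f_n$ converges pointwise to the corresponding term for $f$. The $k$-th terms have norm at most $C2^{-k}$, uniformly in $n$. Hence $f_n\to f$ pointwise and boundedly, and $w_n\to w$ pointwise.

{\bf 3.} \emph{The sign of $w_n$.} The function $w_n$ has source $f_n=g+B_nw_n$. For $\alpha=L+2L\max_{i\le n}c_i$, the operator $B_n+\alpha$ is bounded and positive on $\cB_T$. By (S1), $\tilde w=e^{\alpha t}w_n$ satisfies
\[
\tilde w=w^0+J[e^{\alpha t}g]+J(B_n+\alpha)\tilde w .
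\]
The positive operator $J(B_n+\alpha)$ is a strict contraction for a larger $\beta$, and $w^0+J[e^{\alpha t}g]\le0$. The Neumann series gives $\tilde w\le0$. Hence $w_n\le0$, and so $w\le0$.
\end{proof}

\subsection{An a priori gradient estimate}

For uniformly elliptic operators in finite dimension, gradient bounds under quadratic growth are classical. They can be obtained from interpolation and the maximum principle \cite{AC}, or by doubling the variables \cite{IL}. The next argument is a substitute for these methods that uses only Assumption \ref{as:P}.

\begin{Proposition}\label{pr:grad}
Let $m=0$, let $h:[0,\infty)\to(0,\infty)$ be nondecreasing, and let $M,N>0$ satisfy
\begin{equation}\label{eq:MN}
\int_0^N\Psi\Big(\frac{s}{8h(s)}\Big)ds>4M .
\end{equation}
Let $u\in\cY_T$ have source $f$, with $u(0)=0$, $|u|\le M$ and $|f|\le h(|\nG u|)$. Then $|\nG u|\le N$.
\end{Proposition}

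\begin{proof}
{\bf 1.} \emph{The size of the forcing.} Choose $n$ so that the integral in \eqref{eq:MN}, restricted to $[2^{-n}N,N]$, still exceeds $4M$. For $j=0,\dots,n$ put
\[
s_j=2^{j-n}N,\qquad \tau_j=\Gamma^{-1}\Big(\frac{s_j}{4h(s_j)}\Big).
\]
By monotonicity, the integral over $[s_j,2s_j]$ is at most $s_j\Psi(s_j/(4h(s_j)))=4h(s_j)\tau_j$. Hence $\sum_jh(s_j)\tau_j>M$. Let $\tau=\sum_j\tau_j$, divide $[0,\tau]$ into consecutive intervals $I_0,\dots,I_n$ of lengths $\tau_0,\dots,\tau_n$, and set $g=2h(s_j)$ on $I_j$. Then $\frac12\int_0^\tau g>M$. Since $\gamma$ is nonincreasing,
\begin{equation}\label{eq:conv}
\int_0^t\gamma(t-s)g(s)\,ds\le\sum_{l\le j}2h(s_l)\Gamma(\tau_l)=s_j-\frac{s_0}2,\qquad t\in I_j .
\end{equation}

Extend $u$ and $f$ by zero to negative times, and translate any given time in $[0,T]$ to $\tau$. It then suffices to prove $|\nG u(\tau)|\le N$ for $u\in\cY_\tau$ with $|u|\le M$ and $|f|\le h(|\nG u|)$, where $u(0)$ need no longer vanish.

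{\bf 2.} \emph{The chasing function.} For $\eps>0$, rule (S3) and the contraction principle give a solution in $\cX_\tau$ of
\[
w_\eps=J\big[g\,\chi\big((u-w_\eps)/\eps\big)\big].
\]
By (S2) and \eqref{eq:conv}, $w_\eps\in\cY_\tau$ and $|\nG w_\eps|\le s_j-s_0/2$ on $I_j\times H$. Put $d=u-w_\eps$. At each point of $I_j\times H$, either $|\nG u|\le s_j$, in which case $|f|\le g/2$, or else $|\nG d|\ge s_0/2$. With $L=2\sup|f|/s_0$ we obtain in both cases
\[
|f|\le g/2+L|\nG d| .
\]

{\bf 3.} \emph{It catches up at time $\tau$.} Let $\rho(t)=\eps+\frac12\int_t^\tau g$. Then $d(0)\le\rho(0)$ and $\chi(\rho/\eps)=1$. Therefore
\begin{align*}
(\partial_t-\cA)(d-\rho)&=f-g\chi(d/\eps)+g/2
\le L|\nG d|+g\big(\chi(\rho/\eps)-\chi(d/\eps)\big)\\
&\le L|\nG(d-\rho)|+2\eps^{-1}h(N)\,|d-\rho| .
\end{align*}
Proposition \ref{pr:max} gives $d\le\rho$. The same argument applies to $-d$, so $|u(\tau)-w_\eps(\tau)|\le\eps$. By \eqref{eq:diff}, $\Delta_iu(\tau)=\lim_{\eps\to0}\Delta_iw_\eps(\tau)\le N$ for every $i$, and hence $|\nG u(\tau)|\le N$.
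\end{proof}

\subsection{Proofs of the main theorems}

Put $\nu=\lambda-\mu$ and $\hat F[v]=F[v]-\lambda v$. In both theorems the solution is the limit as $t\to\infty$ of the solution of
\begin{equation}\label{eq:par}
u=J\hat F[u].
\end{equation}

\begin{Lemma}\label{lm:limit}
Let Assumption \ref{as:F} hold, together with Assumption \ref{as:UC} or \ref{as:Lip}. Let $u$ solve \eqref{eq:par} on $[0,\infty)$. If $u(t)$ is bounded in $\cY$ and converges in $C_m$ as $t\to\infty$, then its limit is a mild solution.
\end{Lemma}

\begin{proof}
Applying \eqref{eq:interp} to the difference of two time translates gives
\[
\|\nG u(t+r)-\nG u(t'+r)\|_m\le\gamma(r)\|u(t)-u(t')\|_m+C\Gamma(r).
\]
Let $t,t'\to\infty$ and then $r\to0$. It follows that $u(t)$ converges in $\cY$ to some $v$, so $\hat F[u(t)]\to\hat F[v]$ in $B_m$. Now let $t\to\infty$ in $u(t+r)=P_ru(t)+\int_0^rP_{r-s}\hat F[u(t+s)]ds$.
\end{proof}

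\begin{proof}[Proof of Theorem \ref{th:bounded}]
Call $u\in\cY_T$ an \emph{$\eta$-solution} if it has a source $f$ with $|f-\hat F[u]|\le\eta$.

{\bf 1.} \emph{Comparison.} We claim that, if $u_i$ is an $\eta_i$-solution for $i=1,2$, then
\begin{equation}\label{eq:comp}
\|u_1(t)-u_2(t)\|_0\le e^{-\nu t}\|u_1(0)-u_2(0)\|_0+(\eta_1+\eta_2)/\nu .
\end{equation}
Fix $\eps>0$ and a ball containing the values of $(u_i,\nG u_i)$. By Assumption \ref{as:UC} there is $L$ such that, on this ball, increments of $F_0-\lambda y$ are bounded by $\eps+L(|y_1-y_2|+|z_1-z_2|)$. Let $d=u_1-u_2$. Using Assumption \ref{as:F}(ii) where $d\ge0$, we get
\begin{equation}\label{eq:psi}
\hat F[u_1]-\hat F[u_2]\le\eps+\psi(d)+L|\nG d|,\qquad\psi(y):=-\nu y^++Ly^- .
\end{equation}
The positive function $\rho(t)=e^{-\nu t}\|d(0)\|_0+(\eps+\eta_1+\eta_2)/\nu$ satisfies $\rho'=\psi(\rho)+\eps+\eta_1+\eta_2$. Hence
\[
(\partial_t-\cA)(d-\rho)\le\psi(d)-\psi(\rho)+L|\nG(d-\rho)| .
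\]
Since $\psi$ is Lipschitz, Proposition \ref{pr:max} gives $d\le\rho$. Letting $\eps\to0$ and exchanging $u_1$ and $u_2$ proves \eqref{eq:comp}. Mild solutions are $0$-solutions that are constant in time, so (i) follows.

{\bf 2.} \emph{A priori bounds.} Put $M=(1+\|F[0]\|_0)/\nu$ and $h=h_M+|\lambda|M$. Let $u$ be a $1$-solution with source $f$ and $u(0)=0$. Comparison with the zero function gives $|u|\le M$, and therefore $|f|\le h(|\nG u|)$.

In case (ii) there is $N$ satisfying \eqref{eq:MN}, because $h\le(1+|\lambda|M)h_M$. In case (iii), $M\to0$ and $|\lambda|M$ stays bounded as $\lambda\to\infty$. So $h\le h_1+C$, and \eqref{eq:MN} holds with $N=1$ for large $\lambda$. In both cases Proposition \ref{pr:grad} yields
\begin{equation}\label{eq:apriori}
|u|\le M,\qquad|\nG u|\le N,\qquad|f|\le h(N),
\end{equation}
whatever the time interval.

{\bf 3.} \emph{Approximate solutions.} Fix $T$, and let $\delta=T/n$ and $t_k=k\delta$. Put $R=2\Gamma(T)h(N)$ and $R'=\sup\{\|\hat F[\phi]\|_0:\|\phi\|_\cY\le R\}$. Let
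\[
\eta_n=\sup\big\{\|\hat F[\phi]-\hat F[\phi']\|_0:\ \|\phi\|_\cY\le R,\ \|\phi-\phi'\|_\cY\le2\Gamma(\delta)R'\big\}.
\]
Then $\eta_n\to0$, and we take $n$ so large that $\eta_n\le1$. We construct $f_n\in\cX_T$ such that $u_n=Jf_n$ is an $\eta_n$-solution with source $f_n$. Set $f_n(0)=\hat F[0]$. If the construction is done on $[0,t_k]$, define for $t\in(t_k,t_{k+1}]$
\[
\bar u(t)=\int_0^{t_k}P_{t-s}f_n(s)\,ds,\qquad f_n(t)=\hat F[\bar u(t)] .
\]
This is Borel by Lemma \ref{lm:diff}. By \eqref{eq:apriori} on $[0,t_k]$ we have $\|\bar u(t)\|_\cY\le R$. Hence $|f_n(t)|\le R'$ and $\|u_n(t)-\bar u(t)\|_\cY\le2\Gamma(\delta)R'$. Thus $|f_n-\hat F[u_n]|\le\eta_n$ on $[0,t_{k+1}]$, which completes the induction.

{\bf 4.} \emph{Passage to the limit.} By \eqref{eq:comp}, the sequence $(u_n)$ is Cauchy in $\cB_T$. By \eqref{eq:interp} and \eqref{eq:apriori},
\[
\sup|\nG(u_n-u_l)|\le\gamma(r)\sup|u_n-u_l|+2h(N)\Gamma(r)\qquad\text{for all }r>0 .
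\]
So $u_n(t)$ converges in $\cY$, uniformly in $t$, and the limit $u$ solves \eqref{eq:par} on $[0,T]$. By \eqref{eq:comp} the solutions for different $T$ agree, and by \eqref{eq:apriori} the resulting global solution is bounded in $\cY$. Comparing it with its time translates gives $\|u(t+s)-u(t)\|_0\le Me^{-\nu t}$ for all $s,t\ge0$. Lemma \ref{lm:limit} now provides a mild solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Write $\lambda_*=\lambda_*(L)$, and call $(\ell,\Phi)$ \emph{admissible} if it is as in \eqref{eq:lstar}.

{\bf 1.} \emph{Bounds on $\lambda_*$, and (iii).} For large $\ell$ we have $2L\|\nG R_\ell V\|_m\le1$, so $(\ell,2R_\ell V)$ is admissible. Thus $\lambda_*<\infty$. For any admissible pair, \eqref{eq:dyn} gives
\begin{equation}\label{eq:RV}
R_\ell V\le\Phi .
\end{equation}
Hence, for $t\ge1$,
\[
P_tV=\int_{t-1}^tP_sP_{t-s}V\,ds\le C\int_{t-1}^tP_sV\,ds\le Ce^{\ell t}\Phi ,
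\]
so $\omega_m\le\lambda_*$.

Assume the hypothesis of (iii) and let $\ell>\omega_m$. Dominated convergence gives $|\nG R_\ell V|/V\to0$ as $|x|\to\infty$. So $2L|\nG R_\ell V|\le V+c$ for some $c\ge0$, and $(\ell,2R_\ell V+c/\ell)$ is admissible. This proves (iii).

{\bf 2.} \emph{Comparison.} This step uses only Assumptions \ref{as:F}(ii) and \ref{as:Lip}. Let $\nu>\lambda_*$ and fix an admissible pair with $\ell<\nu$. Let $u_1,u_2\in\cY_T$ satisfy $(\partial_t-\cA)u_1\le\hat F[u_1]$ and $(\partial_t-\cA)u_2\ge\hat F[u_2]$, and put $d=u_1-u_2$. We claim that, for $c\ge0$,
\begin{equation}\label{eq:compm}
d(0)\le c\,\Phi\quad\Longrightarrow\quad d(t)\le\rho(t):=c\,e^{-(\nu-\ell)t}\Phi .
\end{equation}
Indeed, \eqref{eq:psi} holds with $\eps=0$ and $\psi(y)=-\nu y^++L'y^-$. By (S1), $(\partial_t-\cA)\rho\ge\psi(\rho)+L|\nG\rho|$. So Proposition \ref{pr:max} applies to $d-\rho$.

Now let $v_1,v_2\in\cY$. If $(\ell-\cA)(v_1-v_2)=g$ for some $g\in B_m$, then (S4) and \eqref{eq:RV} give $v_1-v_2=R_\ell g\le\|g\|_m\Phi$. Letting $t\to\infty$ in \eqref{eq:compm}, we conclude that
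\begin{equation}\label{eq:ell}
(\lambda-\cA)v_1\le F[v_1]\ \text{ and }\ (\lambda-\cA)v_2\ge F[v_2]\quad\Longrightarrow\quad v_1\le v_2 .
\end{equation}
This proves uniqueness in (i).

{\bf 3.} \emph{Existence.} By (S3), the map $f\mapsto\hat F[Jf]$ is a contraction of $\cX_T$ for suitable $\beta$. So \eqref{eq:par} has a global solution $u$, which belongs to every $\cY_T$. For $s\le1$ we have $|u(s)|\le C\int_0^1P_rV\,dr\le C\Phi$. By \eqref{eq:compm},
\[
|u(t+s)-u(t)|\le Ce^{-(\nu-\ell)t}\Phi,\qquad t\ge0,\ 0\le s\le1 .
\]
Thus $u(t)$ is bounded and convergent in $C_m$. Choosing $r$ with $L\Gamma(r)\le1/2$ in \eqref{eq:interp} gives
\[
\|\nG u(t)\|_m\le C+\tfrac12\sup_{s\le t}\|\nG u(s)\|_m ,
\]
with $C$ independent of $t$. So $u$ is bounded in $\cY$, and Lemma \ref{lm:limit} completes the proof of (i).

{\bf 4.} \emph{Proof of (ii).} A mild solution $v$ would satisfy $(\lambda_*-\cA)v=V+L|\nG v|$. Take $\eps>0$ with $2\eps|v|\le V$. Then $(\lambda_*+\eps-\cA)v\ge L|\nG v|$. Apply \eqref{eq:ell} with discount $\lambda_*+\eps$, Hamiltonian $L|z|$ and $v_1=0$. This gives $v\ge0$. But then $(\lambda_*-\eps,2v)$ is admissible, contrary to the definition of $\lambda_*$.
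\end{proof}

\begin{Remark}
The range $\lambda>\mu$ in Theorem \ref{th:bounded} is optimal, since for $\lambda\le\mu$ and $F_0=\lambda y$ all constants are solutions. The uniformity in $x$ in Assumption \ref{as:UC} cannot be dropped either. Take the heat semigroup on $\R$, $G=I$, $v=\arctan$, and the bounded continuous Hamiltonian
\[
F_0(x,z)=\big(\lambda v(x)-\tfrac12v''(x)\big)\min\{1,(1+x^2)|z|\}.
\]
Then both $0$ and $v$ are mild solutions.
\end{Remark}

\begin{Remark}
Part (ii) of \cite[Th.\,3.8]{FG} is stated for $G$-Fr\'echet derivatives, for which $\phi(x+Gk)-\phi(x)-\langle\nG\phi(x),k\rangle=o(|k|)$. Suppose that the functions $P_t\phi$ have this property, that $G$ is constant, and that $m=0$ or $G$ is bounded. Then our solutions have it too, by dominated convergence in $v=R_\alpha[F[v]+(\alpha-\lambda)v]$.

Some restriction of this kind is needed, however large $\lambda$ is. For the semigroup of Subsection \ref{ss:heat} with $\beta m>1$, the solution $v=R_\lambda V$ satisfies
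\[
v(\eps Ge_n)\ge\frac{(\eps n^{2\beta})^m}{2(\lambda+mn^2)}\to\infty\qquad(n\to\infty)
\]
for each $\eps>0$, by \eqref{eq:lower} below. So it is not $G$-Fr\'echet differentiable at $0$. This is why we work with $\cY^s$.
\end{Remark}

\section{Transition semigroups: thresholds and optimality}\label{sec:ex}

\subsection{The Ornstein--Uhlenbeck case and the case of invertible diffusion}

Let $P_t\phi(x)=\E\,\phi(X(t,x))$, where
\[
dX=(AX+b(X))\,dt+\sigma(X)\,dW,\qquad X(0)=x .
\]
Here $W$ is a cylindrical Wiener process, and $A$ generates a $C_0$-semigroup with growth bound $\omega(A)$. We consider the two cases of \cite[Sec.\,4]{FG}.
\begin{itemize}
\item[(OU)] $b=0$, $\sigma$ and $G$ are constant, and $Q_t=\int_0^te^{sA}\sigma\sigma^*e^{sA^*}ds$ has finite trace. The operator $e^{tA}G$ has a bounded extension with range in $Q_t^{1/2}H$. The norm of $\Lambda(t)=Q_t^{-1/2}\overline{e^{tA}G}$ is locally integrable on $[0,\infty)$ and bounded at infinity.
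\item[(ID)] $K=H$, $G=I$, $b$ is Lipschitz, and $\sigma$ and $\sigma^{-1}$ are bounded. In the Hilbert--Schmidt norm, $e^{tA}\sigma(\cdot)$ is Lipschitz and of linear growth, with constant $Ct^{-\kappa}$ for some $\kappa\in[0,1/2)$. Both $b$ and $e^{tA}\sigma(\cdot)$ have strongly continuous Gateaux derivatives.
\end{itemize}
Assumption \ref{as:P} holds for every $m$ with $\cX=C_m$, where $\cY=\cY^s$ in case (OU) and $\cY=\cY^w$ in case (ID). Moreover, there are random variables $U^k=U^k(t,x)$ such that
\begin{equation}\label{eq:bismut}
\langle\nG P_t\phi(x),k\rangle=\E[\phi(X(t,x))U^k],\qquad\E U^k=0,\qquad\E|U^k|^2\le C_t|k|^2,
\end{equation}
with $C_t$ independent of $x$. In case (OU) one can take $C_t=|\Lambda(t)|^2$. See \cite[Th.\,4.11]{FG} for (OU), and \cite[Th.\,4.2]{FT} or \cite[Prop.\,4.15, Th.\,4.17]{FG} for (ID).

\begin{Proposition}\label{pr:examples}
In cases {\rm(OU)} and {\rm(ID)}, $\lambda_*(L)=\omega_m$ for every $L\ge0$. In case {\rm(OU)},
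\[
\lambda_*(L)=m\max\{\omega(A),0\}.
\]
\end{Proposition}

\begin{proof}
We may assume $m>0$. Let $\xi(t,x)$ solve the state equation without noise, so that $|\xi|\le C_t(1+|x|)$, and put $Z=X-\xi$. All moments of $Z(t,x)$ are bounded uniformly in $x$. This is clear in case (OU). In case (ID), the factorization $e^{sA}\sigma(x)=e^{sA}\sigma(0)\,\sigma(0)^{-1}\sigma(x)$ bounds the Hilbert--Schmidt norm by $Cs^{-\kappa}$, uniformly in $x$. The Burkholder--Davis--Gundy and Gronwall inequalities then give the claim.

Since $\E U^k=0$, we may subtract $V(\xi)$ in \eqref{eq:bismut}. Also
\[
|V(\xi+Z)-V(\xi)|\le m|Z|(1+|\xi|+|Z|)^{(m-1)^+}.
\]
By the Cauchy--Schwarz inequality, $|\nG P_tV(x)|\le C_t(1+|x|)^{(m-1)^+}$. So Theorem \ref{th:poly}(iii) applies.

In case (OU), let $\omega>\max\{\omega(A),0\}$. Then $\operatorname{Tr}Q_t\le\sum_{0\le n\le t}|e^{nA}|^2\operatorname{Tr}Q_1\le Ce^{2\omega t}$, and Gaussian moment bounds give $P_tV\le Ce^{m\omega t}V$. On the other hand, $Z$ is symmetric, so
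\begin{equation}\label{eq:lower}
P_tV(x)\ge\max\{1,\tfrac12|e^{tA}x|^m\}.
\end{equation}
Hence $\omega_m=m\max\{\omega(A),0\}$.
\end{proof}

\begin{Example}
In general $\lambda_*$ does depend on $L$. Let $H=K=\R$, $X(t,x)=\sinh(\operatorname{arsinh}x+W_t)$ and $G(x)=\sqrt{1+x^2}$. In the variable $\xi=\operatorname{arsinh}x$, $P_t$ is the heat semigroup, $\nG=\partial_\xi$, and $V$ is comparable to $\cosh(m\xi)$. For $\ell>m^2/2+Lm$, a large multiple of $\cosh(m\xi)$ is admissible in \eqref{eq:lstar}. For $\lambda=m^2/2+Lm$ and $F_0=L|z|$, both $0$ and $e^{m\xi}$ are mild solutions. By Theorem \ref{th:poly}(i), $\lambda_*(L)=m^2/2+Lm$.
\end{Example}

\subsection{Necessity of the integral condition}

\begin{Theorem}\label{th:sharp}
Let $\theta\in[1/2,1)$, $H=K=\R$, $G=I$ and $m=0$. There is a semigroup satisfying Assumption \ref{as:P}, with $\cX=B_0$ and $\gamma(t)=C(1\vee t^{-\theta})$, which has the following property.

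Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing and violate \eqref{eq:Ntheta}, and let $\lambda_1>0$. Then there is a continuous $F_0(x,z)$, locally Lipschitz in $z$ uniformly in $x$ and with $|F_0|\le Ch(|z|)$, such that \eqref{eq:main} has no mild solution for any $\lambda\in(0,\lambda_1]$.
\end{Theorem}

\begin{proof}
Put $p=1/\theta\in(1,2]$ and $q=\theta/(1-\theta)=1/(p-1)$.

{\bf 1.} \emph{The semigroup.} Let $a(x)=|x|^{2-p}(1+x^2)$, so that $\pi(dx)=dx/a(x)$ is a finite measure. Let $X$ be a real Brownian motion $W$ time-changed by the inverse of $\int_0^tds/a(W_s)$. It is a conservative, $\pi$-symmetric strong Markov process, and a continuous local martingale with $d\langle X\rangle=a(X)dt$; see \cite[Sec.\,5.5]{KS} and \cite[Sec.\,6.2]{FOT}. Its semigroup commutes with the reflection $x\mapsto-x$.

Take independent copies $X,X'$ starting from $x>x'$, and put $Z=X-X'$ and $\delta=x-x'$. While $Z>0$ we have $d\langle Z\rangle\ge\frac12Z^{2-p}dt$. For $r>\delta$ let $S$ be the exit time of $Z$ from $(0,r)$. It\^o's formula, localized away from $0$, and optional stopping give
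\[
\tfrac14p(p-1)\,\E(t\wedge S)\le\E Z_{t\wedge S}^p\le r^{p-1}\delta .
\]
Also $Z$ exits at $r$ with probability at most $\delta/r$. Taking $r=t^\theta$, we find that the copies fail to meet by time $t$ with probability at most $C\delta t^{-\theta}$. This bound is trivial if $\delta\ge t^\theta$. By the strong Markov property, $P_t\phi$ is Lipschitz with constant $Ct^{-\theta}\|\phi\|_0$ for all $\phi\in B_0$.

Let $\cA_2$ be the self-adjoint generator in $L^2(\pi)$. By It\^o's formula, $\cA_2\varphi=\frac12a\varphi''$ for $\varphi\in C_c^\infty(\R)$. By symmetry, each $u\in D(\cA_2)$ satisfies $u''=2a^{-1}\cA_2u\in L^1(\R)$ in distributions. Since $P_t\phi\in D(\cA_2)$, it is of class $C^1$. This verifies Assumption \ref{as:P}. A mild solution $v=R_\lambda F[v]$ also lies in $D(\cA_2)$. So, if $F_0$ is continuous, $v$ is a classical solution of $\lambda v-\frac12av''=F_0(x,v')$ on $(0,\infty)$.

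{\bf 2.} \emph{A bounded subsolution with infinite slope.} Replacing $h(s)$ by $\int_{s-1}^sh(r^+)dr\le h(s)$, we may assume that $h$ is locally Lipschitz. Put $\varrho(s)=(\int_s^\infty dr/h(r))^q$. Hardy's inequality gives
\[
\int_0^\infty\varrho(s)\,ds\le q^q\int_0^\infty\big(s/h(s)\big)^qds<\infty .
\]
So $\varrho$ decreases strictly from $r_0:=\varrho(0)<\infty$ to $0$. Let $\zeta=\varrho^{-1}$ on $(0,r_0]$ and $\zeta=0$ on $[r_0,\infty)$. Put $u(x)=\int_0^x\zeta$. Then $0\le u\le\int_0^\infty\varrho$ and $u'(0+)=\infty$.

On $(0,r_0)$ we have $\int_{\zeta(x)}^\infty dr/h(r)=x^{p-1}$, so $u''=-(p-1)x^{p-2}h(u')$ there. On $[r_0,\infty)$ we have $u''=0$, where at $r_0$ we take the right derivative. Define
\[
F_0(x,z)=C_0\,h(|z|)\,\chi\big(x/\varrho(|z|)\big),\qquad C_0=\lambda_1\sup u+r_0^2+2 .
\]
This function has the required regularity and growth. For $x>0$ we have $x\ge\varrho(u'(x))$, so $F_0(x,u')=C_0h(u')$. Therefore
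\begin{equation}\label{eq:sub}
\lambda u-\tfrac12au''\le F_0(x,u')-1\qquad\text{on }(0,\infty).
\end{equation}

{\bf 3.} \emph{Nonexistence.} Suppose that $v$ is a mild solution. Then $-v(-x)$ is one too, so $v(0)=0$ by Theorem \ref{th:bounded}(i). For $\eps>0$, the function $u-v-\eps x$ vanishes at $0$, is positive for small $x>0$, and tends to $-\infty$. So it has a positive maximum over $[0,\infty)$ at some $x>0$. At that point $u>v$, $u'=v'+\eps$ and $u''\le v''$. By \eqref{eq:sub},
\[
F_0(x,v'(x)+\eps)-F_0(x,v'(x))\ge1 .
\]
Since $v'$ is bounded, this is impossible for small $\eps$.
\end{proof}

\subsection{Optimality of the critical power for the stochastic heat equation}\label{ss:heat}

Let $H=K=L^2(0,\pi)$ and let $A$ be the Neumann Laplacian. Thus $Ae_n=-n^2e_n$ for an orthonormal basis $(e_n)_{n\ge0}$. Take $\sigma=I$ and $G=(I-A)^\beta$ with $0\le\beta<1/2$. Then
\[
|\Lambda(t)|^2=\sup_{n\ge0}\frac{2n^2(1+n^2)^{2\beta}}{e^{2tn^2}-1}\le C(1\vee t^{-2\theta}),\qquad\theta:=\tfrac12+\beta,
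\]
where the term $n=0$ is read as $1/t$; compare \cite[Ex.\,4.13 and 5.3]{FG}. So we are in case (OU), and Theorem \ref{th:bounded} covers Hamiltonians of growth $|z|^{1/\theta}$.

\begin{Theorem}\label{th:sharpOU}
Let $m=0$, $p>1/\theta$ and $\lambda>0$. There is a continuous $F_0(x,z)$, Lipschitz in $z$ on bounded sets uniformly in $x$ and with $|F_0|\le C(1+|z|^p)$, such that \eqref{eq:main} has no mild solution for this semigroup.
\end{Theorem}

\begin{proof}
{\bf 1.} \emph{Nested bumps.} Choose $\kappa\in(0,\theta)$ with $p(\theta-\kappa)\ge1-\kappa$. Let $d\ge3$ be an integer, to be taken large. Put $b=d^2$ and $\xi_k(x)=d^k\langle x,e_{d^k}\rangle$ for $k\ge1$. For a smooth compactly supported function $\phi$ of finitely many $\xi_k$, It\^o's formula and the definition of $G$ give
\[
\cA\phi=\sum_kb^k\big(\tfrac12\partial_k^2\phi-\xi_k\partial_k\phi\big),\qquad|\nG\phi|\ge b^{\theta k}|\partial_k\phi| .
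\]
For $j\ge0$ take a smooth $\vartheta_j:\R\to[0,1]$ that equals $1$ on $\{|r|\le1+2^{-j-1}\}$, has support in $\{|r|<1+2^{-j}\}$, and satisfies $|\vartheta_j'|+|\vartheta_j''|\le C4^j$. Set
\[
\Pi_k=\prod_{i=1}^k\vartheta_{k-i}(\xi_i),\qquad S_k=\operatorname{supp}\Pi_k,\qquad w_k=b^{-\kappa k}\xi_k\Pi_k,\qquad\varphi_k=(\lambda-\cA)w_k .
\]
The sets $S_k$ decrease and contain $0$, and $\Pi_{k-1}=1$ near $S_k$. For $i\le k$ we have $|\xi_i|\le2$ on $S_k$, and
\[
|\partial_iw_k|+|\partial_i^2w_k|\le C_14^{k-i}b^{-\kappa k}
\]
with an absolute constant $C_1$. Since $b>4$, it follows that $|\varphi_k|\le Cb^{(1-\kappa)k}\mathbf 1_{S_k}$.

{\bf 2.} \emph{A lower bound on the gradient.} Fix $d$ so that $8C_1\le b^\kappa$. Put $v_N=\sum_{k\le N}w_k$ and $z_k=\frac12b^{(\theta-\kappa)(k-1)}$. We claim that
\begin{equation}\label{eq:big}
|\nG v_N|\ge z_k\quad\text{on }S_k,\qquad2\le k\le N .
\end{equation}
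Given $x\in S_k$, let $n\in[k,N]$ be the largest index with $x\in S_n$. Near $x$ we have $v_N=\sum_{i<n}b^{-\kappa i}\xi_i+w_n$. Hence
\[
\partial_{n-1}v_N(x)\ge b^{-\kappa(n-1)}-4C_1b^{-\kappa n}\ge\tfrac12b^{-\kappa(n-1)},
\]
and so $|\nG v_N(x)|\ge z_n\ge z_k$.

{\bf 3.} \emph{The Hamiltonian.} Let $\zeta(r)=1\wedge(2r-1)^+$ and
\[
F_0(x,z)=\varphi_1(x)+\sum_{k\ge2}\varphi_k(x)\,\zeta(|z|/z_k).
\]
Only the indices with $z_k<2|z|$ contribute to the sum. Also $|\varphi_k|\le Cz_k^p$ by the choice of $\kappa$, and $z_k$ grows geometrically. So $F_0$ has the required regularity and growth.

Let $F_0^N$ be the sum of the terms with $k\le N$. By \eqref{eq:big}, $v_N$ is a mild solution for $F_0^N$. A mild solution $v$ for $F_0$ has a bounded $G$-gradient, so it is also a mild solution for $F_0^N$ when $N$ is large. Theorem \ref{th:bounded}(i) then gives $v=v_N$ for all large $N$. This contradicts $|\nG v_N(0)|\ge z_N\to\infty$.
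\end{proof}

\section{Application to boundary control problems}\label{sec:control}

Consider the heat equation on $(0,\pi)$ driven by space-time white noise, with the flux $a\in U\subseteq\R^2$ at the two endpoints as control. For any $\beta\in(1/4,1/2)$, it can be written in the setting of Subsection \ref{ss:heat} as
\[
dX=(AX+GL_\beta a)\,dt+dW,
\]
with a bounded operator $L_\beta:\R^2\to H$; see \cite[Sec.\,5.1]{FG}. For a running cost $l_0(x)+l_1(a)$, with $l_1$ continuous on $\R^2$, the Hamilton--Jacobi--Bellman equation is
\begin{equation}\label{eq:HJB}
\lambda v-\cA v=l_0+\inf_{a\in U}\big\{\langle L_\beta a,\nG v\rangle+l_1(a)\big\}.
\end{equation}

\begin{Corollary}
Equation \eqref{eq:HJB} has a unique mild solution in $\cY^s$ for every $\lambda>0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $U$ is nonempty and bounded, $m\ge0$ is arbitrary, and $l_0\in C_m$.
\item $U=\R^2$, $m=0$, $l_0$ is bounded and continuous, $l_1(a)\ge c|a|^r-C$ with $c>0$ and $r>4$, and $\beta$ is chosen in $(1/4,\,1/2-1/r]$.
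\end{enumerate}
\end{Corollary}

\begin{proof}
In case (i) the Hamiltonian is Lipschitz in $z$, $\mu=0$ and $\omega(A)=0$. Apply Theorem \ref{th:poly} and Proposition \ref{pr:examples}.

In case (ii) the infimum is concave in $z$, and its absolute value is at most $C(1+|z|^{r/(r-1)})$. It is therefore Lipschitz on bounded sets. The condition on $\beta$ says that $r/(r-1)\le1/\theta$, so Theorem \ref{th:bounded}(ii) applies.
\end{proof}

\begin{Remark}
Concavity plays no role in (i), so the same conclusion holds for the Isaacs equations of zero-sum boundary games with bounded controls. In the counterexample of Theorem \ref{th:sharpOU} the variables $x$ and $z$ are coupled. That theorem therefore does not exclude better exponents for separated Hamiltonians such as the one in \eqref{eq:HJB}.
\end{Remark}

\end{document}
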